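# CP Forbidden η Decays in Heavy Ion Collisions Are Fixed by η → 3π and Leave No Peak in Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A region of hadronic matter with nonzero θ(x) allows the decay η → π⁺π⁻, and a narrow peak at the η mass has been proposed as its signature. We determine both the vertex and the pair spectrum it produces. For small $m_u,m_d$, the forbidden amplitude equals a known factor times the η → 3π amplitude at a soft pion point, to all orders in $m_s$ and $1/N_c$. We also obtain its complete one-loop thermal correction. At low temperature this has the opposite sign to the one found by inserting thermal parameters into the tree formula. We then include the inverse reaction π⁺π⁻ → η. In a uniform dilute gas in chemical equilibrium, the correlated pair spectrum vanishes exactly at the η mass, for any shape and history of the region. Out of equilibrium we prove a sharp bound on the decay contribution. For θ² = 10⁻² acting for 1–10 fm, at most 10⁻⁷–10⁻⁵ of the η mesons give a pair within one percent of their mass, compared with the earlier estimate of 10⁻³.

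## I. Introduction

The topology of gauge fields gives QCD a family of vacua, labelled by a CP violating angle θ. Kharzeev, Pisarski and Tytgat [1] suggested that regions resembling these vacua form in heavy ion collisions, and noted that η → ππ would be allowed there. This decay was also studied for induced θ-vacua in [2]. Most experimental effort has gone into charge separation along the magnetic field [3]. The isobar run did not find the predefined signatures of that effect [4], so a probe which needs no magnetic field remains attractive.

Millo and Shuryak [5] proposed the forbidden decay as such a probe. They multiplied the tree-level width by the duration of freezeout and neglected the energy supplied by the CP-odd "spot". They concluded that up to 10⁻³ of the η mesons should appear in a π⁺π⁻ peak, with the mass modified by about one percent.

The tree amplitude goes back to [6] and is still the one quoted in recent accounts [7]. The most advanced results come from axion physics. Alves and Gonzàlez-Solís [8] added ππ rescattering to η → ππa. Wang, Guo, Lu and Zhou [9] computed that decay to one loop in SU(3) chiral perturbation theory (ChPT) and unitarized it. The vacuum θ amplitude is the limit of theirs at zero axion momentum. These calculations expand in $m_s$ and refer to zero temperature.

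Pair spectra from ordinary thermal resonances are well studied [10]. The present problem differs because the coupling itself depends on space and time, and an η which leaves the spot can no longer decay into two pions.

In Section II we derive a relation for the amplitude that needs no expansion in $m_s$, and compute the thermal correction. In Section III we derive the spectrum of correlated pairs for arbitrary θ(x). As in [5], θ(x) is a prescribed real field, and we work to lowest nonvanishing order in it.

## II. CP forbidden decays beyond tree level

A chiral rotation turns a constant θ into

$$\delta L=\theta\, m_*\sum_f\bar q_f\, i\gamma_5 q_f,\qquad \frac1{m_*}=\sum_f\frac1{m_f}, \tag{1}$$

where one may rotate either $f=u,d$ or $f=u,d,s$. We write the η → π⁺π⁻ amplitude as $\theta A$ and the width as $\theta^2\Gamma_1$:

$$\Gamma_1=\frac{|A|^2\beta(m_\eta)}{16\pi m_\eta},\qquad \beta(M)=\sqrt{1-4m_\pi^2/M^2}. \tag{2}$$

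Electromagnetism and the ordinary η width are neglected.

**(i) Relation to η → 3π.** Rotate only $u$ and $d$, and define

$$O_P=\bar u i\gamma_5u+\bar d i\gamma_5 d,\qquad O_S=\bar uu-\bar dd .$$

The amplitude $A_{3\pi}(s,t,u)$ for η → π⁺π⁻π⁰ is generated by $\frac12(m_d-m_u)O_S$. Here $s$ is the squared mass of the charged pair. As $m_u,m_d\to0$ at fixed ratio and fixed $m_s$,

$$\frac{A}{m_*}\to\langle\pi^+\pi^-|O_P|\eta\rangle,\qquad \frac{2A_{3\pi}}{m_d-m_u}\to\langle\pi^+\pi^-\pi^0|O_S|\eta\rangle . \tag{3}$$

The π⁰ pole does not spoil the first limit. Creating a π⁰ with the isoscalar $O_P$ costs one power of $m_d-m_u$, and ηπ⁰ → π⁺π⁻ costs another. The pole term is thus proportional to $(m_d-m_u)^2/m_\pi^2\to0$.

In this limit $j^\mu=\frac12\bar q\gamma^\mu\gamma_5\tau^3q$ is conserved, and its charge obeys $[Q_5,O_S]=iO_P$. Therefore

$$-ik_\mu\int d^4x\,e^{ikx}\langle\pi^+\pi^-|T\,j^\mu(x)O_S(0)|\eta\rangle=i\langle\pi^+\pi^-|O_P|\eta\rangle . \tag{4}$$

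As $k\to0$, only poles contribute on the left. Insertions of $j^\mu$ on the external lines give none, because parity forbids an axial current between two pseudoscalar states. The Goldstone pole, with $\langle0|j^\mu|\pi^0\rangle=iF_\pi k^\mu$, gives $iF_\pi\langle\pi^+\pi^-\pi^0|O_S|\eta\rangle$ at zero π⁰ momentum. Combining this with (3),

$$\boxed{A=\frac{2m_um_d}{m_d^2-m_u^2}\,F_\pi\,A_{3\pi}(s=m_\eta^2,\ t=u=0)} \tag{5}$$

with relative corrections that vanish with the light quark masses.

No expansion in $m_s$ or $1/N_c$ was made, so (5) includes η–η′ mixing, kaon loops and ππ rescattering to all orders. It also holds for the η′, to the extent that its width can be neglected. The other two soft pion limits of $A_{3\pi}$ are the familiar Adler zeros [11]. The same pairing of $O_P$ with $O_S$ is known to relate the CP-odd πN coupling to the neutron–proton mass difference [12]. We have not found its application to η decays in the literature.

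**(ii) One loop at finite temperature.** We use SU(3) ChPT in the conventions of [13], with ⟨…⟩ the flavor trace:

$$U=u^2=e^{i\phi/F},\qquad u_\mu=iu^\dagger\partial_\mu U\,u^\dagger,\qquad \chi_\pm=u^\dagger\chi u^\dagger\pm u\chi^\dagger u .$$

Rotating all three flavors gives $\chi=\chi_0+i\epsilon$, with $\epsilon=2Bm_*\theta$. We keep $m_u\ne m_d$ in $m_*$ and set both equal to their mean $\hat m$ in $\chi_0$. This drops terms of second order in $m_d-m_u$.

The source adds $2\epsilon\sin(\phi/F)$ to $\chi_+$. The Lagrangian $\frac{F^2}4\langle u_\mu u^\mu+\chi_+\rangle$ then gives the tree amplitude $-\epsilon/(\sqrt3F)$.

Put $U=ue^{i\xi/F}u$. The fluctuation Lagrangian is $\frac12(d_\mu\xi)^2-\frac12\xi_a(m_a^2\delta_{ab}+\sigma_{ab})\xi_b$, where [13]

$$m_a^2\delta_{ab}+\sigma_{ab}=-\tfrac18\langle[\lambda_a,u_\mu][\lambda_b,u^\mu]\rangle+\tfrac18\langle\{\lambda_a,\lambda_b\}\chi_+\rangle .$$

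The terms we need are

$$\begin{aligned}F^2\sigma^{(2)}_{ab}&=f_{ace}f_{bde}\,\partial\phi_c\!\cdot\!\partial\phi_d-\tfrac1{32}\langle\{\lambda_a,\lambda_b\}\{\phi,\{\phi,\chi_0\}\}\rangle,\\ \sigma^{(\epsilon)}_{ab}&=\frac\epsilon F d_{abc}\phi_c-\frac{\epsilon}{24F^3}\langle\{\lambda_a,\lambda_b\}\phi^3\rangle .\end{aligned} \tag{6}$$

Integrating out ξ gives

$$L_{\rm loop}=-\tfrac12\sum_aG_a\sigma_{aa}+\tfrac14\sum_{ab}\sigma_{ab}J_{ab}\sigma_{ba}. \tag{7}$$

The connection in $d_\mu$ is antisymmetric and of order $\phi^2$, so it could enter only in a bubble with the symmetric vertex $d_{abc}\phi_c$. That bubble vanishes for equal masses. The only unequal pair which occurs is πη, whose connection is zero. Hence (7) also holds at finite temperature, with zero chemical potentials.

The renormalized vacuum functions are

$$G_a=\frac{m_a^2}{16\pi^2}\ln\frac{m_a^2}{\mu^2},\qquad 16\pi^2J_{ab}(p)=-1-\int_0^1\!dy\,\ln\frac{ym_a^2+(1-y)m_b^2-y(1-y)p^2-i0}{\mu^2}.$$

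Their thermal parts, with Bose occupations $n_a$ and $p^0\to p^0+i0$, are

$$G_a^T=\int\!\frac{d^3k\;n_a}{(2\pi)^3\omega_a},\qquad J^T_{ab}(p)=\sum_\pm\int\!\frac{d^3k}{(2\pi)^32\omega_a}\,\frac{n_a}{m_b^2-(p\pm k)^2}+(a\leftrightarrow b).$$

There are five contributions. We give each relative to the tree amplitude, in units of $1/F^2$. We write $x=m_\pi^2/m_\eta^2$ and use $4m_K^2=3m_\eta^2+m_\pi^2$ in the coefficients.

*Bubbles.* Let the pions have momenta $p_1,p_2$, and $P=p_1+p_2$. When both attach to $\sigma^{(2)}$, the on-shell traces of $F^2\sigma^{(2)}$ over π, K and η are $-(2m_\eta^2-m_\pi^2)$, $-m_\eta^2$ and $-m_\pi^2/3$. They multiply $\sqrt3\,d_{aa8}=1,-\frac12,-1$.

When the η and one pion (say $\pi_3$) attach to $\sigma^{(2)}$, the vertices are

$$F^2\sigma^{(2)}_{38}=-\frac{m_\pi^2}3,\qquad F^2\sum_{a,b\in K}d_{ab3}\sigma^{(2)}_{ab}=\frac{3m_\eta^2-2m_\pi^2}{2\sqrt3}.$$

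The sum of the bubbles is

$$\begin{aligned}\mathcal B={}&\Big(m_\eta^2-\frac{m_\pi^2}2\Big)J_{\pi\pi}(P)-\frac{m_\eta^2}4J_{KK}(P)-\frac{m_\pi^2}6J_{\eta\eta}(P)\\&+\sum_{i=1,2}\Big[\frac{m_\pi^2}3J_{\pi\eta}(p_i)-\frac{3m_\eta^2-2m_\pi^2}4J_{KK}(p_i)\Big].\end{aligned} \tag{8}$$

*Cubic tadpole.* The $\phi^3$ term in (6) gives $-\frac32G_\pi-G_K-\frac16G_\eta$.

*Contact terms.* The operators $L_5\langle u_\mu u^\mu\chi_+\rangle+L_6\langle\chi_+\rangle^2+L_7\langle\chi_-\rangle^2+\frac12L_8\langle\chi_+^2+\chi_-^2\rangle$ give

$$-4L_5(m_\eta^2+2m_\pi^2)+16L_6(2m_K^2+m_\pi^2)-48L_7(m_\eta^2-2m_\pi^2)+64L_8m_\pi^2 .$$

*Vacuum shift.* The same operators and (7) generate a linear term $-\sqrt3\,\epsilon\,\mathcal V\eta/F$, with

$$\mathcal V=\tfrac16(3G_\pi-2G_K-G_\eta)+8(m_\eta^2-m_\pi^2)(3L_7+L_8).$$

Joined by the propagator $1/m_\eta^2$ to the ηηππ vertex $m_\pi^2/3F^2$, it gives $x\mathcal V$.

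*External legs.* The kinetic term of meson $a$ has coefficient $F_a^2/F^2$, so the legs supply $F^3/(F_\pi^2F_\eta)$. The loop part of this factor is $2G_\pi+\frac52G_K$.

We remove the bare constants with the vacuum relations [13]

$$m_\pi^2F_\pi^2=2B\hat m\big[F^2-\tfrac32G_\pi-G_K-\tfrac16G_\eta+16L_8m_\pi^2+16L_6(2m_K^2+m_\pi^2)\big],$$

$$F_\eta/F_\pi=1+\big[G_\pi-G_K+4L_5(m_\eta^2-m_\pi^2)\big]/F^2 .$$

In terms of vacuum masses and decay constants, the result is

$$A(T)=-\frac{m_*}{\hat m}\frac{m_\pi^2}{\sqrt3F_\pi}\,(1+\delta+\delta_T), \tag{9}$$

$$F_\pi^2\delta=\mathcal B+G_K-G_\pi+x\mathcal V-4L_5(2m_\eta^2+m_\pi^2)-48L_7(m_\eta^2-2m_\pi^2)+48L_8m_\pi^2, \tag{10}$$

$$\boxed{F_\pi^2\delta_T=\mathcal B^T+\frac{1+x}2G^T_\pi+\Big(\frac32-\frac x3\Big)G_K^T-\frac{1+x}6G^T_\eta} \tag{11}$$

where $\mathcal B^T$ is (8) with $J\to J^T$. The vacuum part (10) is implicit in the calculation of [9]. The thermal part (11) is new.

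Three checks can be made.

1. Im δ equals the lowest order isoscalar S-wave ππ phase shift, as Watson's theorem requires.
2. Under $16\pi^2\,d/d\ln\mu$ one has $J\to2$, $G_a\to-2m_a^2$ and $(L_5,L_7,L_8)\to-(\frac38,0,\frac5{48})$. The variations cancel in (10).
3. At $m_\pi=0$, the one-loop $A_{3\pi}$ of [11] contains the couplings through $2\Delta_M+\frac23\Delta_{\rm GMO}$. These are the corrections to the $m_K^2/m_\pi^2$ and Gell-Mann–Okubo relations, with coupling parts $6(2L_8-L_5)m_\eta^2/F^2$ and $-6(12L_7+6L_8-L_5)m_\eta^2/F^2$. The combination is $-(8L_5+48L_7)m_\eta^2/F^2$. It agrees with (10), as (5) demands.

**(iii) Size of the corrections.** For $m_\pi\ll T\ll m_\eta$ one has $G_\pi^T=T^2/12$ and $J^T_{\pi\pi}=-2G^T_\pi/m_\eta^2$. Then (11) gives

$$\delta_T=-\frac{T^2}{8F_\pi^2}. \tag{12}$$

The prescription of [5] is to use thermal parameters in the tree amplitude, which is proportional to $m_\pi^2/F_\pi$. With $m_\pi^2(T)\propto1+T^2/24F^2$ and $F_\pi(T)\propto1-T^2/12F^2$ [14], it gives $+T^2/8F^2$. It misses the thermal bubble and treats the η leg as a pion leg.

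For numerical values we take $m_\pi=135$, $m_K=494.6$, $m_\eta=547.9$ and $F_\pi=92.2$ MeV. We also take $F_K/F_\pi=1.195$, $m_s/\hat m=27.23$ and $m_u/m_d=0.465$ [15]. The one-loop mass and decay constant formulas of [13] then give $10^3(L_5,L_7,L_8)=(2.11,-0.30,0.88)$ at $\mu=m_\eta$.

The five vacuum functions in (8) are, in order,

$$16\pi^2J=1.481+2.734i,\quad-0.560,\quad-0.814,\quad-0.157,\quad-0.783 .$$

Thus $\mathcal B/F_\pi^2=0.605+0.593i$, and the remaining terms of δ add up to $-0.074$. With the charged pion mass in the phase space,

$$\delta=0.53+0.59i,\qquad \Gamma_1=74\ {\rm keV}\times|1+\delta|^2\simeq0.20\ {\rm MeV}. \tag{13}$$

Truncating $|1+\delta|^2$ at first order gives 0.15 MeV, which indicates the size of higher orders. For an η at rest at $T=150$ MeV, a rough evaluation of (11) gives $\delta_T\approx0.01+0.23i$. This raises $|A|^2$ by 10–15%, although one loop is only indicative at that temperature.

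The width in [5] is $127\,{\rm MeV}\,\bar\theta^2$, where the rescaled angle is $\bar\theta\approx0.04\,\theta$. It happens to lie close to (13), since it uses $m_u=m_d$ and a tree-level mixing factor. The decay fraction in [5], however, has coefficient $0.1\,\theta^2$ per fm, whereas $\Gamma_1=1.0\times10^{-3}\ {\rm fm}^{-1}$. The difference appears to come from identifying $\bar\theta$ with θ.

## III. Is there a peak at the η mass?

After mixed-event subtraction, an experiment measures the number $C(M)\,dM$ of *correlated* π⁺π⁻ pairs of mass $M$. Decays add such pairs, and the fusion π⁺π⁻ → η removes them. We compute the contribution of these two reactions at order θ². The nonresonant creation or absorption of all three mesons by the spot is left out.

**(i) The pair spectrum.** Consider a uniform ideal gas in a large volume $V$. Take an η mode of momentum $p$ and mean occupation $f$, and π⁺, π⁻ modes with momenta $p_1,p_2$ and mean occupations $n_1,n_2$. The spot supplies the four-momentum $q=P-p$. The elementary transition probability is

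$$W=\frac{|A\,\tilde\theta(q)|^2}{8E_pE_1E_2V^3},\qquad\tilde\theta(q)=\int d^4x\,e^{iqx}\theta(x).$$

Here $A$ may be the full momentum-dependent matrix element of the topological charge density. By time reversal and parity of QCD at θ = 0, $W$ is the same for the two reactions.

Let $N,N_1,N_2$ be the actual occupations and $\Delta_i=N_i-n_i$. The initial density matrix is diagonal in them. By unitarity, the change of $\langle\Delta_1\Delta_2\rangle$ is then a sum of transition probabilities times the corresponding jumps:

- A decay has probability $WN(N_1+1)(N_2+1)$ and changes $\Delta_1\Delta_2$ by $1+\Delta_1+\Delta_2$.
- A fusion has probability $W(N+1)N_1N_2$ and changes it by $1-\Delta_1-\Delta_2$.

Transitions involving only one of the two pion modes average to zero. The modes are independent, with $\langle\Delta_i^2\rangle=n_i(1+n_i)$. Averaging and summing over modes gives

$$\begin{aligned}C(M)=\int d\Pi_p\,d\Pi_1d\Pi_2\;&\delta\big(M-\sqrt{P^2}\big)\,|A\,\tilde\theta(q)|^2\,(1+n_1+n_2)\\&\times\big[f(1+n_1)(1+n_2)-(1+f)n_1n_2\big],\end{aligned} \tag{14}$$

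where $d\Pi_p=d^3p/[(2\pi)^32E_p]$. We will use

$$d\Pi_1d\Pi_2\,\delta\big(M-\sqrt{P^2}\big)=\frac M\pi\,d\Pi_P\,d\Phi_2,\qquad\int d\Phi_2=\frac{\beta(M)}{8\pi}, \tag{15}$$

with $P$ on the mass shell $M$.

**(ii) An exact zero.** Let the gas be dilute, with Boltzmann distributions and chemical potentials $\mu_\eta,\mu_\pi$. The integral $w=\int d\Phi_2|A|^2$ is a Lorentz invariant function of $p$ and $P$, so it depends only on $M^2$ and $q^2$. Eq. (14) becomes

$$C(M)=\frac M\pi\int d\Pi_p\,d\Pi_P\;w(M^2,q^2)\,|\tilde\theta(P-p)|^2\Big[e^{(\mu_\eta-E_p)/T}-e^{(2\mu_\pi-E_P)/T}\Big]. \tag{16}$$

Call the first term $C_{\rm dec}(M)$. It is the only one considered in [5].

At $M=m_\eta$, the momenta $p$ and $P$ run over the same mass shell. Exchange them in the second term. The measure and $w$ are unchanged, and $|\tilde\theta(-q)|=|\tilde\theta(q)|$ because θ is real. Therefore

$$\boxed{C(m_\eta)=\big(1-e^{(2\mu_\pi-\mu_\eta)/T}\big)\,C_{\rm dec}(m_\eta)} \tag{17}$$

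In chemical equilibrium, as at the freezeout stage considered in [5], **the spectrum vanishes at the position of the expected peak**. This holds for every θ(x), and so event by event. It uses neither the chiral expansion nor an expansion in gradients of θ.

Bose statistics can be included. The identity $n_1n_2=(1+n_1+n_2)\,n_B(E_P-2\mu_\pi)$ turns the statistical factor of (14) into

$$(1+n_1+n_2)^2\big[n_B(E_p-\mu_\eta)-n_B(E_P-2\mu_\pi)\big]. \tag{18}$$

For $\mu_\eta=2\mu_\pi$ this has three consequences.

1. A static spot has $E_P=E_p$, so $C(M)=0$ at every $M$. This is ordinary detailed balance.
2. A spatially uniform θ(t) has $\mathbf P=\mathbf p$, so $C(M)$ has the sign of $M-m_\eta$. There is a deficit below the η mass and an excess above it.
3. For a general spot and constant $A$, let $b(E_P)$ be the average of $(1+n_1+n_2)^2$ over decay angles. At $M=m_\eta$, symmetrizing in $p$ and $P$ replaces (18) by $\frac12[f(E_p)-f(E_P)][b(E_P)-b(E_p)]$. The remainder is thus of second order in the energy transfer.

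**(iii) A bound out of equilibrium.** As the fireball cools and decouples, fusion need not balance decay. We therefore bound $C_{\rm dec}$ itself.

Let the η mesons be in any state $|\Psi\rangle$, with any flow and any collisions; mixed states follow by averaging. Let the decay pions escape freely, and take the vertex $A$ to be constant, as in [5]. By charge conjugation the full vertex depends on $M^2$, $q^2$ and $[q\cdot(p_1-p_2)]^2$. At $M=m_\eta$, the neglected terms therefore start at second order in $q$.

With $\eta^{(+)}$ the annihilation part of the η field, first order perturbation theory and (15) give

$$C_{\rm dec}(M)=\frac{\beta(M)|A|^2}{16\pi^2}\int\frac{d^3P}{(2\pi)^3}\,\frac M{E_P}\,\Big\|\int dt\,e^{iE_Pt}\,h(t,\mathbf P)\Big\|^2, \tag{19}$$

$$h(t,\mathbf P)=\int d^3x\,e^{-i\mathbf P\cdot\mathbf x}\,\theta(x)\,\eta^{(+)}(x)|\Psi\rangle .$$

Define the density $\rho(x)=2m_\eta\langle\eta^{(+)\dagger}\eta^{(+)}\rangle$. Its spatial integral is $\sum_{\mathbf p}N_{\mathbf p}\,m_\eta/E_p$, which is at most the number $N_\eta$ of η mesons.

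Now use $M/E_P\le1$ in (19). Move the time integral outside the $L^2(d^3P)$ norm by the triangle inequality, and apply Parseval's identity at each time. The result is

$$\boxed{C_{\rm dec}(M)\le\frac{\Gamma_1}{2\pi}\,\frac{\beta(M)}{\beta(m_\eta)}\left[\int dt\,\Big(\int d^3x\;\theta^2\rho\Big)^{1/2}\right]^2} \tag{20}$$

The constant cannot be improved. Equality is approached at $M=m_\eta$ for free η mesons at rest in a large uniform spot whose θ(t) keeps one sign.

Suppose that $|\theta|\le\theta_0$ and that the η mesons overlap the spot for a time $\Delta\tau$. Take a window of ±1% around $m_\eta$, so that $\Delta M=11$ MeV and β is constant to 0.4%. The fraction of η mesons giving a pair in this window obeys

$$P_{\rm peak}\le\Gamma_1\theta_0^2\Delta\tau\times\frac{\Delta M\,\Delta\tau}{2\pi}\simeq9\times10^{-6}\;\theta_0^2\Big(\frac{\Delta\tau}{1\ \rm fm}\Big)^2 . \tag{21}$$

The first factor is the usual rate times duration. The second expresses transit-time broadening, and equals 0.9% per fm. To put even half of $\Gamma_1\theta_0^2\Delta\tau$ inside the window requires $\Delta\tau\ge\pi/\Delta M\simeq56$ fm. A large spot radius therefore does not by itself make the line narrow.

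In a uniform gas, stimulated emission changes this only modestly. The statistical factor in (14) is at most $f(1+n_1+n_2)^2$. Since $E_i\ge m_\pi$, $E_1+E_2\ge M$, and $n_B$ is convex and decreasing,

$$n_1+n_2\le n_B(m_\pi)+n_B(M-m_\pi)\qquad(\mu_\pi=0).$$

At $T=170$ MeV this multiplies the bound by less than 3.6.

## IV. Summary and Discussion

Eq. (5) fixes the forbidden amplitude by an allowed one, with no expansion in the strange quark mass. Eq. (11) gives its temperature dependence at one loop. Eqs. (14), (17) and (20) replace the estimate "rate times duration" by the pair spectrum itself. In a uniform dilute gas in equilibrium, that spectrum is zero at the η mass. Out of equilibrium, (21) limits the decay yield in the peak for $\theta_0^2=10^{-2}$ to about $10^{-7}$ per η at $\Delta\tau=1$ fm, and $10^{-5}$ at 10 fm.

As an illustration, take 30 η mesons and $10^3$ random pairs in the window per event. With the $10^9$ events considered in [5] and $\Delta\tau=10$ fm, Eq. (21) allows $3\times10^5$ signal pairs. The background fluctuation is $10^6$. Even with maximal Bose enhancement and no fusion, the signal would be about one standard deviation.

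These results have limits. Our number for $\Gamma_1$ is a one-loop value. A better one follows from evaluating the dispersive η → 3π amplitude [16] at $s=m_\eta^2$, outside the Dalitz plot, and using (5); we have not done this. The exact zero assumes a uniform dilute gas, and the bound assumes a local vertex and freely escaping pions. The momentum dependence of the vertex may matter numerically for spots not much larger than $1/m_\pi$. Angles of order one are outside our expansion.

Within these limits, the absence of an η peak in π⁺π⁻ spectra would not exclude CP-odd spots of the proposed strength. By (17), an excess at $m_\eta$ would measure θ² only in combination with the departure of the meson gas from equilibrium.
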